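\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\C{\mathscr C}\def\A{\mathscr A}\def\B{\mathscr B}\def\T{\mathscr T}
\def\PP{\mathbf P}\def\EE{\mathbf E}\def\WW{\mathbf W}\def\mm{\mathbf m}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\Ent{\mathrm{Ent}}

\title{\bf Exact Stationary Laws and Eyring--Kramers Formula for Nonlinear SDEs with Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
By comparing the Girsanov densities of a path and of its time reversal, the stationary problem is solved in closed form for the nonlinear delay equation
$$\d X(t)=\nabla U\big(X(t)-X(t-\tau)\big)\,\d t+\sqrt\vv\,\d W(t)$$
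on $\R^d$, which includes the noisy phase oscillator with delayed feedback. For every delay and noise intensity, the increment $X(t)-X(t-\tau)$ has stationary density proportional to $\e^{-V/\vv}$ whenever this function is integrable, where
$$V(y):=\frac{|y|^2}{2\tau}-U(y),$$
and given this increment the segment is a Brownian bridge. For $d=1$, the sharp small noise asymptotics and the exponential limit law of the mode-hopping time are obtained. Consequently, the memory-free potential model used in the physics literature has the exact stationary law and barrier, but overestimates the residence time by an explicit factor between $1$ and $2$.
\end{abstract}

\section{Introduction}

This paper concerns the long time behaviour of stochastic differential equations (SDEs) with nonlinear delayed feedback. The questions come from the memory-free case, so we first recall the gradient diffusion
\begin{equation}\label{1.1}
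\d Y(t)=-V'(Y(t))\,\d t+\sqrt{2\vv}\,\d W(t).
\end{equation}
Its invariant density is proportional to $\e^{-V/\vv}$. As $\vv\to0$, the mean time needed to leave a well with bottom $a$ over a barrier with top $z$ is given by the Eyring--Kramers formula
\begin{equation}\label{1.2}
(1+o(1))\,\frac{2\pi}{\sqrt{V''(a)|V''(z)|}}\,\e^{(V(z)-V(a))/\vv}.
\end{equation}
Formulas of this type are proved in \cite{BEGK} for reversible diffusions, in \cite{LS} for non-reversible diffusions with a Gibbs invariant measure, and in \cite{BG} for gradient SPDEs. See also \cite{BR,NG} for non-Gibbsian diffusions in finite dimensions.

Both questions are much harder for equations with delay. The state is then a segment of the path, and the Fokker--Planck equation for the present position does not close. The stationary law is known for linear equations \cite{KM}, and hence for those which a change of variable makes linear. Other equations have been treated by expansions and approximate closures, see \cite{GLL,LK} and references therein. Exit times under small Gaussian noise are determined in \cite{Li} on the logarithmic scale, in terms of a variational problem.

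A much studied nonlinear case is feedback through the increment $Y(t):=X(t)-X(t-\tau)$:
\begin{equation}\label{E}
\d X(t)=F\big(X(t)-X(t-\tau)\big)\,\d t+\sqrt\vv\,\d W(t).
\end{equation}
For $F(y)=\omega-c\sin y$, this is the phase oscillator with delayed feedback, which models a laser with an external cavity. For $F$ the gradient of a bump, it describes a particle repelled by its past position \cite{KK}. Without noise, \eqref{E} has a uniformly moving solution, called a mode, for each root of $y=\tau F(y)$. Noise makes the system hop between the stable modes. The stationary law and the hopping times have been studied since \cite{MST,Le} by means of a potential model. In the form used in \cite{DJK}, one replaces the delayed velocity by $Y(t)/\tau$ plus an independent white noise, and obtains \eqref{1.1} with $V'(y)=y/\tau-F(y)$. This reduction is heuristic, since $Y$ is not a Markov process. To our knowledge, neither the true stationary law nor the sharp hopping time has been determined.

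We solve both problems. Section 2 presents the framework and the main results. The ingredients of the proofs are developed in Sections 3--5, which treat invariant measures, the small noise dynamics, and the transition rate respectively. The time reversal identity of Section 3 is in the spirit of the reversibility arguments for queues in \cite{Ke} and of the Brownian Burke theorem in \cite{OY}. Counting transitions in a stationary process is the viewpoint of transition path theory \cite{EV}, and the role of the unstable characteristic root in the prefactor agrees with the formal theories of \cite{La,GH}.

\section{Stationary laws and mode hopping}

Fix $\tau>0$, let $\vv>0$, and let $W$ be a $d$-dimensional Brownian motion. We make the following assumption.
\begin{enumerate}
\item[$(H)$] $F=\nabla U$ for some $U\in C^2(\R^d)$, and $K:=\sup\|\nabla F\|<\infty$.
\end{enumerate}
Then \eqref{E} has a unique solution for every continuous initial segment. Since the equation is translation invariant, we describe its state by the \emph{lag process}
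$$\eta_t(s):=X(t)-X(t-s),\qquad s\in[0,\tau],$$
so that $Y(t)=\eta_t(\tau)$. This is a continuous Feller process on
$$\C:=\{\eta\in C([0,\tau];\R^d):\eta(0)=0\},\qquad \|\eta\|:=\sup_{s,s'}|\eta(s)-\eta(s')|.$$
Its transition kernel is denoted by $P_t$, and its law when started at $\eta$ by $\P_\eta$. Let
$$(R\eta)(s):=\eta(\tau)-\eta(\tau-s),\qquad e_y(s):=\frac{sy}\tau,\qquad V(y):=\frac{|y|^2}{2\tau}-U(y).$$
The map $R$ is a linear isometric involution of $\C$, with $(R\eta)(\tau)=\eta(\tau)$ and $Re_y=e_y$. With $\beta$ a standard Brownian bridge on $[0,\tau]$, define a $\sigma$-finite measure $m$ on $\C$ by
\begin{equation}\label{m}
m(f):=\int_{\R^d}\E f(e_y+\sqrt\vv\,\beta)\,\e^{-V(y)/\vv}\,\d y,\qquad Z_\vv:=m(\C).
\end{equation}

\begin{thm}\label{T1}
Assume $(H)$. The lag process has an invariant probability measure if and only if $Z_\vv<\infty$. In this case:
\begin{enumerate}
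\item[$(1)$] The invariant probability measure is $\pi:=m/Z_\vv$, and $\|P_t(\eta,\cdot)-\pi\|_{var}\to0$ as $t\to\infty$ for every $\eta\in\C$.
\item[$(2)$] The stationary process $(\eta_t)_{t\in\R}$ has the same law as $(R\eta_{-t})_{t\in\R}$. In particular, the stationary process $Y$ is reversible.
\item[$(3)$] If $\int|y|\e^{-V(y)/\vv}\d y<\infty$, then for every initial segment,
$$\lim_{t\to\infty}\frac{X(t)}t=\frac1{\tau Z_\vv}\int_{\R^d}y\,\e^{-V(y)/\vv}\,\d y\quad\text{a.s.}$$
\end{enumerate}
\end{thm}

The modes of \eqref{E} are the states $e_y$ with $\nabla V(y)=0$. To study the time spent near a stable mode, we assume the following.
\begin{enumerate}
\item[{\bf(A)}] $d=1$, and $l_-<x_-<a<x_+<l_+$ are such that $V(x_-)=V(x_+)=:H$. The critical points of $V$ in $[l_-,l_+]$ are $a$ and the elements of a non-empty set $\Sigma\subset\{x_-,x_+\}$. Moreover, $V''(a)>0$ and $V''(z)<0$ for $z\in\Sigma$.
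\end{enumerate}
Thus $\Sigma$ consists of the lowest barrier, or the two equally low barriers, of the well around $a$. For $z\in\Sigma$ we have $\tau F'(z)>1$, so there is a unique $\lambda_z>0$ such that
\begin{equation}\label{lam}
\lambda_z=F'(z)\big(1-\e^{-\lambda_z\tau}\big).
\end{equation}
Define
$$T:=\inf\{t\ge0:Y(t)\notin(l_-,l_+)\},\qquad
\Gamma_\vv:=\sum_{z\in\Sigma}\frac{\lambda_z}{2\pi}\sqrt{\frac{V''(a)}{|V''(z)|}}\;\e^{-(H-V(a))/\vv}.$$

\begin{thm}\label{T2}
Assume $(H)$ and {\bf(A)}. There exists $r>0$ such that, uniformly in $\eta\in\A:=\{\eta\in\C:\|\eta-e_a\|\le r\}$,
$$\lim_{\vv\to0}\Gamma_\vv\,\E_\eta T=1,\qquad \lim_{\vv\to0}\P_\eta(\Gamma_\vv T>t)=\e^{-t},\quad t>0.$$
\end{thm}

\paragraph{Remark 2.1.} By Theorem \ref{T1}, the potential model \eqref{1.1} gives the exact stationary law of $Y(t)$. By Theorem \ref{T2}, it also gives the correct barrier. However, for a single barrier $z$, the prediction \eqref{1.2} exceeds the true mean time asymptotically by the factor
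$$\frac{\lambda_z}{|V''(z)|}=\Big(\frac1{1-\e^{-\lambda_z\tau}}-\frac1{\lambda_z\tau}\Big)^{-1}\in(1,2).$$
Theorem \ref{T2} is for fixed $\tau$, and does not say in which mode the system settles next.

\paragraph{Example 2.1.} For $F(y)=\omega-c\sin y$, we have up to a constant
$$V(y)=\frac{(y-\omega\tau)^2}{2\tau}-c\cos y.$$
Expand $\e^{(c/\vv)\cos y}$ in a Fourier series, whose coefficients are the modified Bessel functions $I_n(c/\vv)$. Then Theorem \ref{T1}(3) gives the mean frequency
$$\lim_{t\to\infty}\frac{X(t)}t=\omega-\vv\,\frac{\sum_{n\in\mathbb Z}nI_n(c/\vv)\e^{-n^2\vv\tau/2}\sin(n\omega\tau)}{\sum_{n\in\mathbb Z}I_n(c/\vv)\e^{-n^2\vv\tau/2}\cos(n\omega\tau)}.$$
If $V$ has several critical points and all are non-degenerate, Theorem \ref{T2} applies to each local minimum.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
(a) By Corollary \ref{C3.2}, $m$ is invariant, so an invariant probability measure exists when $Z_\vv<\infty$. Conversely, let $\pi$ be any invariant probability measure. By Lemma \ref{L3.3}, all the measures $P_\tau(\eta,\cdot)$ are equivalent to $m$. Doob's theorem (see \cite{KS}) states that a Markov chain on a Polish space with mutually equivalent transition probabilities and an invariant probability measure converges to this measure in total variation from every point. Since $\|P_t(\eta,\cdot)-\pi\|_{var}$ is non-increasing in $t$, it tends to $0$, and $\pi$ is unique. Choose a set $D$ with $m(D)<\infty$ and $\pi(D)>0$. Fatou's lemma gives
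$$m(D)=\lim_{t\to\infty}\int P_t(\eta,D)\,m(\d\eta)\ge Z_\vv\pi(D),$$
so $Z_\vv<\infty$ and $\pi=m/Z_\vv$. This proves the criterion and (1). Assertion (2) follows from Corollary \ref{C3.2}.

For (3), note that $X(n\tau)-X(0)=\sum_{j=1}^nY(j\tau)$ and $\pi(\|\cdot\|)<\infty$. The chain $(\eta_{n\tau})_{n\ge0}$ is ergodic under $\pi$, so Birkhoff's theorem gives the limit along $t=n\tau$, as well as $\|\eta_{n\tau}\|/n\to0$. Hence (3) holds for $\pi$-almost every initial state, and then for every initial state because $P_\tau(\eta,\cdot)\ll\pi$.

(b) We turn to Theorem \ref{T2}. Since $T$ depends only on the restriction of $F$ to $[l_-,l_+]$, we may assume that $F$ is bounded. Take $r$ from Theorem \ref{T4.1}, and set
\begin{equation}\label{S}
\B:=\{\eta:\eta(\tau)\notin(l_-,l_+)\},\quad S:=\inf\{t\ge0:\eta_t\in\A\cup\B\},\quad L:=\vv^{-1/2}.
\end{equation}
Let $f(\eta):=\E_\eta T$. As $F$ is bounded, $\inf_\eta\P_\eta(T\le\tau)>0$, so $f$ is bounded. The Markov property gives
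$$|f(\eta)-P_Lf(\eta)|\le L+\P_\eta(T\le L)\sup_\C f.$$
By Theorem \ref{T4.1}(1) and (3), it follows that
$$\sup_\A f-\inf_\A f\le2L+o(1)\sup_\C f,\qquad \sup_\C f\le\sup_\A f+\e^{o(1/\vv)}.$$
By Theorem \ref{T5.1}, an average of $f$ over $\A$ equals $(1+o(1))/\Gamma_\vv$, which is exponentially large. Therefore $\inf_\A f$, $\sup_\A f$ and $\sup_\C f$ are all equal to $(1+o(1))/\Gamma_\vv$.

(c) The limit law follows by the loss of memory argument of \cite{GOV}. Applying the Markov property at time $L$ as above, we obtain
\begin{equation}\label{lev}
\sup_{t\ge0}\sup_{\eta,\eta'\in\A}|\P_\eta(T>t)-\P_{\eta'}(T>t)|\to0.
\end{equation}
Since $\Gamma_\vv\sup_\C f$ is bounded, $\Gamma_\vv T$ has exponential tails uniformly for small $\vv$. So its laws under $\P_{e_a}$ are tight, and every limit point has mean $1$. Let $G$ be the tail function of a limit point, and let $t,s,t+s>0$ be continuity points of $G$. Let $S_t$ be the first visit to $\A\cup\B$ from time $t/\Gamma_\vv$ on. By Theorem \ref{T4.1}(3), $\Gamma_\vv S_t\to t$ in probability, so $\P_{e_a}(T>S_t)\to G(t)$ along the subsequence. On $\{T>S_t\}$ we have $\eta_{S_t}\in\A$. Hence the strong Markov property and \eqref{lev} give $G(t+s)=G(t)G(s)$. Thus $G(t)=\e^{-t}$, and \eqref{lev} gives the uniformity.
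\end{proof}

\section{Invariant measures and time reversal}

To prove Theorem \ref{T1}, we consider the more general equation
\begin{equation}\label{EG}
\d X(t)=\nabla_x\Phi\big(X(t),X(t-\tau)\big)\,\d t+\sqrt\vv\,\d W(t),
\end{equation}
where $\Phi=\Phi(x,y)\in C^2(\R^d\times\R^d)$ has a Lipschitz gradient. Let $P^\Phi_t$ be the semigroup of the segment process $X(t+\cdot)$ on $C([-\tau,0];\R^d)$. For a compact interval $I$, let $\WW_I$ be the $\sigma$-finite law of a Brownian motion on $I$ with variance parameter $\vv$, started from Lebesgue measure. It is invariant under reversal of $I$. For $q\in C(\R^d)$, define
$$m^\Phi(\d\xi):=\exp\Big[\frac1\vv\Big(\Phi(\xi(0),\xi(-\tau))-\int_{-\tau}^0q(\xi(s))\,\d s\Big)\Big]\WW_{[-\tau,0]}(\d\xi).$$
Finally, let $\check\Phi(x,y):=\Phi(y,x)$ and $(\rho\xi)(s):=\xi(-\tau-s)$. Then $\rho$ maps $m^\Phi$ to $m^{\check\Phi}$.

\begin{thm}\label{T3.1}
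Assume that for all $x,y\in\R^d$,
\begin{equation}\label{C}
\vv\Delta_x\Phi+|\nabla_x\Phi|^2-2q(x)=\vv\Delta_y\Phi+|\nabla_y\Phi|^2-2q(y).
\end{equation}
Then for $t\ge0$ and measurable $f,g\ge0$,
\begin{equation}\label{D}
\int f\,P_t^\Phi g\;\d m^\Phi=\int(g\circ\rho)\,P_t^{\check\Phi}(f\circ\rho)\;\d m^{\check\Phi}.
\end{equation}
In particular, $m^\Phi$ is invariant for \eqref{EG}.
\end{thm}

Condition \eqref{C} says that the kernel $\e^{\Phi/\vv}$ formally commutes with $\frac{\vv^2}2\Delta-q$. It holds with $q=0$ for $\Phi=U(x-y)$, and for $\Phi=\sum_iU_i(x_i-y_{i-1})$ with cyclic indices, which describes a ring of delay-coupled oscillators. The scalar linear drift $b_1X(t)+b_2X(t-\tau)$ of \cite{KM} corresponds to $\Phi=\frac{b_1}2(x^2+y^2)+b_2xy$ and $q(x)=\frac12(b_1^2-b_2^2)x^2$.

\begin{proof}
Identity \eqref{D} identifies the dual kernel of $P^\Phi_t$ with respect to $m^\Phi$. By the semigroup property, it suffices to prove it for $t=h\in(0,\tau)$.

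For $\omega\in C([-\tau,h];\R^d)$ and $s\in[0,h]$, write $x(s):=\omega(s)$ and $y(s):=\omega(s-\tau)$. We abbreviate $\Phi(x(s),y(s))$ by $\Phi(s)$, and likewise for the derivatives of $\Phi$. With $s_i=ih/n$, let
\begin{align*}
I^+&:=\lim_{n\to\infty}\sum_{i<n}\big\langle\nabla_x\Phi(s_i),\,x(s_{i+1})-x(s_i)\big\rangle,\\
I^-&:=\lim_{n\to\infty}\sum_{i<n}\big\langle\nabla_y\Phi(s_{i+1}),\,y(s_{i+1})-y(s_i)\big\rangle.
\end{align*}
The limits are in probability under any probability measure equivalent to $\WW_{[-\tau,h]}$.

Since $h<\tau$, the image of $\WW_{[-\tau,h]}$ under $\omega\mapsto(x,y)$ is
$$p\big(x(0)-y(h)\big)\,\WW_{[0,h]}(\d x)\,\WW_{[0,h]}(\d y),$$
where $p$ is the centred Gaussian density with covariance $\vv(\tau-h)\mathrm{Id}$. So we may compute these limits as if $x$ and $y$ were independent Brownian motions. Then $I^+$ is an It\^o integral, and $I^-$ is an It\^o integral plus $\vv\int_0^h\Delta_y\Phi\,\d s$. It\^o's formula gives
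\begin{equation}\label{Ito}
\Phi(h)-\Phi(0)=I^++I^-+\frac\vv2\int_0^h(\Delta_x\Phi-\Delta_y\Phi)\,\d s,\qquad\WW_{[-\tau,h]}\text{-a.e.}
\end{equation}

Given the initial segment, \eqref{EG} on $[0,h]$ is an ordinary SDE with a Lipschitz drift. By Girsanov's theorem, the law on $[-\tau,h]$ of the solution started from $m^\Phi$ is $\e^{\Lambda/\vv}\WW_{[-\tau,h]}$, where
$$\Lambda(\omega)=\Phi(0)-\int_{-\tau}^0q(\omega(s))\,\d s+I^+-\frac12\int_0^h|\nabla_x\Phi|^2\d s.$$
Let $\check\Lambda$ be the same functional for $\check\Phi$, and let $\check\omega(s):=\omega(h-\tau-s)$. The pair associated with $\check\omega$ is $(y(h-\cdot),x(h-\cdot))$, so
$$\check\Lambda(\check\omega)=\Phi(h)-\int_{h-\tau}^hq(\omega(s))\,\d s-I^--\frac12\int_0^h|\nabla_y\Phi|^2\d s.$$
By \eqref{Ito} and \eqref{C},
\begin{align*}
\check\Lambda(\check\omega)-\Lambda(\omega)=\frac12\int_0^h\Big\{&\vv\Delta_x\Phi+|\nabla_x\Phi|^2-2q(x(s))\\
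&-\vv\Delta_y\Phi-|\nabla_y\Phi|^2+2q(y(s))\Big\}\d s=0.
\end{align*}
Thus $\omega\mapsto\check\omega$ maps the path measure for $\Phi$ to that for $\check\Phi$. The initial and final segments of $\check\omega$ are the images under $\rho$ of the final and initial segments of $\omega$. This proves \eqref{D}. Taking $f=1$ gives the invariance.
\end{proof}

We return to \eqref{E}. Define a $\sigma$-finite measure $\mm$ on $C(\R;\C)$ as follows. The state $\eta_0$ is distributed according to $m$. Given $\eta_0$, the processes $(\eta_t)_{t\ge0}$ and $(R\eta_{-t})_{t\ge0}$ are independent, with laws $\P_{\eta_0}$ and $\P_{R\eta_0}$.

\begin{cor}\label{C3.2}
Assume $(H)$. Whether or not $Z_\vv$ is finite, $\mm$ is invariant under time shifts and under $(\eta_t)\mapsto(R\eta_{-t})$.
\end{cor}

\begin{proof}
Take $\Phi(x,y)=U(x-y)$ and $q=0$. For a segment $\xi$, let $\eta(\xi):=\xi(0)-\xi(-\cdot)$. Under $m^\Phi$, the pair $(\xi(0),\eta(\xi))$ is distributed as a constant multiple of $\d x\otimes m$. The map $\xi\mapsto-\xi$ transforms $m^{\check\Phi}$ and $P^{\check\Phi}_t$ into $m^\Phi$ and $P^\Phi_t$, and $\eta(\rho\xi)=R\eta(-\xi)$.

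Apply \eqref{D} to the functions $\chi(\xi(0))f(\eta(\xi))$ and $g(\eta(\xi))$, where $\chi$ is a probability density on $\R^d$. By translation invariance, $\chi$ integrates out on both sides, and we obtain
$$\int f\,P_tg\,\d m=\int(g\circ R)\,P_t(f\circ R)\,\d m.$$
Since $R$ preserves $m$, the kernel used for negative times in the definition of $\mm$ is the dual of $P_t$. Hence, for any $t_1<\dots<t_n$, the law of $(\eta_{t_1},\dots,\eta_{t_n})$ under $\mm$ is $m\otimes P_{t_2-t_1}\otimes\dots\otimes P_{t_n-t_{n-1}}$. This gives the shift invariance. The second invariance is immediate from the construction.
\end{proof}

We will also use an entropy-cost estimate. Such estimates for functional SDEs are obtained by change of measure in \cite{WY,HRW}. For the lag process the proof is very short.

\begin{lem}\label{L3.3}
Assume $(H)$. Each $P_\tau(\eta,\cdot)$ is equivalent to $m$, and the relative entropy satisfies
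$$\Ent\big(P_\tau(\eta,\cdot)\,|\,P_\tau(\eta',\cdot)\big)\le\frac{\tau K^2}{2\vv}\|\eta-\eta'\|^2,\qquad\eta,\eta'\in\C.$$
\end{lem}

\begin{proof}
On $[0,\tau]$, the process $x(t):=X(t)-X(0)$ solves
$$\d x(t)=F\big(x(t)+\eta(\tau-t)\big)\d t+\sqrt\vv\,\d W(t),\qquad x(0)=0,$$
and $\eta_\tau=Rx$. The law of $\sqrt\vv\,W$ on $\C$ is $R$-invariant and equivalent to $m$. Replacing $\eta$ by $\eta'$ changes the drift by at most $K\|\eta-\eta'\|$. So both assertions follow from Girsanov's theorem.
\end{proof}

\section{Small noise dynamics near the modes}

To prove Theorem \ref{T2}, we need to know how the process behaves near $e_a$ and near $e_z$ for $z\in\Sigma$. In this and the next section, we assume $(H)$, {\bf(A)} and that $F$ is bounded, and we use the notation \eqref{S}. The substitution $X\mapsto-X$ exchanges the two sides of the well, so it suffices to treat the right side. We will often write \eqref{E} as
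\begin{equation}\label{V}
Y(t)=\int_{(t-\tau)^+}^tF(Y(s))\,\d s+\sqrt\vv\big\{W(t)-W((t-\tau)^+)\big\}+\eta_0((\tau-t)^+).
\end{equation}
Note that the event $\Omega_\vv:=\{\sup_{t\le L}\sqrt\vv|W(t)|\le\vv^{1/8}\}$ has probability tending to $1$.

When $z=x_+\in\Sigma$, we write $k:=F'(z)$, $\lambda:=\lambda_z$, $\kappa:=|V''(z)|=k-1/\tau$, and
$$\zeta_t:=\frac{\eta_t-e_z}{\sqrt\vv},\qquad u(t):=\zeta_t(\tau)=\frac{Y(t)-z}{\sqrt\vv}.$$
Since $F(z)=z/\tau$, $\zeta_t$ is the lag process of \eqref{E} with noise intensity $1$ and feedback
$$F_\vv(v):=\frac{F(z+\sqrt\vv v)-F(z)}{\sqrt\vv}.$$
The lag process with noise intensity $1$ and feedback $v\mapsto kv$ is called the \emph{linearized process}. We use the letters $\zeta$ and $u$ for it as well.

\begin{thm}\label{T4.1}
There exists $r>0$, with $[a-r,a+r]\subset(x_-,x_+)$, such that the following hold.
\begin{enumerate}
\item[$(1)$] As $\vv\to0$,
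$$\sup_{\eta\in\A}\P_\eta(T\le L)\to0,\qquad\sup_{\eta,\eta'\in\A}\|P_L(\eta,\cdot)-P_L(\eta',\cdot)\|_{var}\to0.$$
\item[$(2)$] Let $z=x_+\in\Sigma$. Let $G_M$ be the event that $M<S\le L$ and one of the following occurs:
$$u>1\text{ on }[M,S]\text{ and }\eta_S\in\B;\qquad u(M)<-1\text{ and }\eta_S\in\A.$$
Then $\lim_{M\to\infty}\liminf_{\vv\to0}\P_{e_z+\sqrt\vv\zeta}(G_M)=1$ for every $\zeta\in\C$.
\item[$(3)$] $\limsup_{\vv\to0}\vv\log\sup_{\eta\in\C}\E_\eta S\le0$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. The first concerns the noiseless equation
\begin{equation}\label{det}
\dot x(t)=F(y(t)),\qquad y(t):=x(t)-x(t-\tau).
\end{equation}
Fix a compact interval $I$ which contains $[l_-,l_+]$ in its interior and contains no further critical point of $V$. For $z=x_+\in\Sigma$, let $\delta_1>0$ be so small that $[z-\delta_1,z+\delta_1]\subset(a,l_+)$ and $F'\ge k'$ on this interval for some $k'\in(1/\tau,k)$. A solution of \eqref{det} on $\R$ is called an \emph{outward branch} if $z\le y\le z+\delta_1$ on $(-\infty,0]$ and $y(0)=z+\delta_1$. It is called an \emph{inward branch} if $z-\delta_1\le y\le z$ on $(-\infty,0]$ and $y(0)=z-\delta_1$.

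\begin{lem}\label{L4.2}
\begin{enumerate}
\item[$(1)$] For every $\delta>0$ there exists $L_0$ with the following property. If \eqref{det} holds on $[0,L_0]$ and $y\in I$ there, then $|y-c|\le\delta$ on $[t-\tau,t]$ for some $t\in[\tau,L_0]$ and $c\in\{a\}\cup\Sigma$. In particular, $\|\eta_t-e_c\|\le K\tau\delta$.
\item[$(2)$] Along an outward branch, $\inf_{t\ge0}y(t)>z$, and $y$ leaves $I$ in finite time. Along an inward branch, $y$ stays in a compact subset of $(x_-,x_+)$ for $t\ge0$, and $\inf_{t\ge0}\|\eta_t-e_a\|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
When \eqref{det} holds on $[t-\tau,t]$, set
$$\mathcal E(t):=\frac12\int_{t-\tau}^t\dot x(s)^2\,\d s-U(y(t)).$$
The Cauchy--Schwarz inequality gives $\mathcal E(t)\ge V(y(t))$, and
$$\dot{\mathcal E}(t)=\tfrac12\dot x(t)^2-\tfrac12\dot x(t-\tau)^2-\dot x(t)\{\dot x(t)-\dot x(t-\tau)\}=-\tfrac12\dot y(t)^2.$$

(1) On $[\tau,L_0]$, $\mathcal E$ is bounded independently of the solution and of $L_0$. Hence so is $\int_\tau^{L_0}\dot y^2\,\d s$. Given $\delta'>0$, if $L_0$ is large there is a window $[t-\tau,t]\subset[\tau,L_0]$ on which $y$ oscillates by at most $\delta'$. Since $y(t)=\int_{t-\tau}^tF(y(s))\d s$, we get $|V'(y(t))|\le K\delta'$. For small $\delta'$, this places $y$ within $\delta$ of a critical point on the whole window.

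(2) Apply (1) to intervals in the remote past, with $\delta\to0$. We find $t_n\to-\infty$ such that $\sup_{[t_n-\tau,t_n]}|y-z|\to0$, and hence $\mathcal E(t_n)\to V(z)=H$. Since $y$ is not constant on $(-\infty,0]$,
$$V(y(t))\le\mathcal E(0)<H,\qquad t\ge0.$$
So $y$ stays at a positive distance from $x_-$ and $x_+$ for $t\ge0$. There is no critical point in $I\cap(z,\infty)$, and $a$ is the only one in $(x_-,x_+)$. The remaining assertions now follow from (1).
\end{proof}

Next, we consider the linearized process. By \eqref{lam}, $k\e^{-\lambda s}$ is a probability density on $[0,\tau]$. Define
$$\ell(\zeta):=k\int_0^\tau\e^{-\lambda(\tau-s)}\zeta(s)\,\d s.$$

\begin{lem}\label{L4.3}
Fix $\zeta_0\in\C$.
\begin{enumerate}
\item[$(1)$] For the linearized process, almost surely,
\begin{equation}\label{amp}
\alpha:=\lim_{t\to\infty}\e^{-\lambda t}\ell(\zeta_t)=\ell(\zeta_0)+\int_0^\infty\e^{-\lambda s}\d W(s)\ne0,
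\end{equation}
and $\e^{-\lambda t}u(t)$ converges to a positive multiple of $\alpha$.
\item[$(2)$] For every $M>0$, the law of $(\zeta_t)_{t\le M}$ with feedback $F_\vv$ converges in total variation to that of the linearized process as $\vv\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ solve $\d x(t)=k\{x(t)-x(t-\tau)\}\d t+\d W(t)$. Then
$$\ell(\zeta_t)=x(t)-k\int_{t-\tau}^t\e^{-\lambda(\tau-t+s)}x(s)\,\d s.$$
Differentiating and using \eqref{lam}, we get $\d\ell(\zeta_t)=\lambda\ell(\zeta_t)\d t+\d W(t)$, which gives \eqref{amp}.

By the analogue of \eqref{V}, $\e^{-\lambda t}u(t)$ solves a renewal equation with the probability density $k\e^{-\lambda s}1_{[0,\tau]}(s)$. Its forcing term is a.s.\ continuous and exponentially decaying, hence directly Riemann integrable. By the key renewal theorem \cite[Section XI.1]{Fe}, $\e^{-\lambda t}u(t)$ has a finite limit $u_\infty$. Consequently,
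$$\e^{-\lambda t}\zeta_t(s)=\e^{-\lambda t}\Big\{k\int_{t-s}^tu(p)\,\d p+W(t)-W(t-s)\Big\}\to\frac{ku_\infty}\lambda(1-\e^{-\lambda s})$$
uniformly in $s\in[0,\tau]$. Applying $\ell$ shows that $\alpha$ is a positive multiple of $u_\infty$.

(2) By Girsanov's theorem, the entropy of the linearized law with respect to the other law is $\frac12\E\int_0^M|F_\vv(u(t))-ku(t)|^2\d t$, where $u$ is linearized. This tends to $0$ by dominated convergence, and Pinsker's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
(1) Let $k_a:=F'(a)<1/\tau$. We claim that $1-k_a\int_0^\tau\e^{-ps}\d s$ has no zero with $\operatorname{Re}p\ge0$. This is clear for real $p$. For $p=p_1+\mathrm ip_2$ with $p_1\ge0$ and $p_2\ne0$, integration by parts gives
$$-p_2\operatorname{Im}\int_0^\tau\e^{-ps}\d s=\e^{-p_1\tau}(1-\cos p_2\tau)+p_1\int_0^\tau\e^{-p_1s}(1-\cos p_2s)\,\d s.$$
This vanishes only if $p_1=0$ and $p_2\tau\in2\pi\mathbb Z$, in which case $\int_0^\tau\e^{-ps}\d s=0$. The claim follows. Since the integral tends to $0$ as $|p|\to\infty$ in $\operatorname{Re}p\ge-1$, there is no zero in $\operatorname{Re}p\ge-\gamma$ for some $\gamma>0$.

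The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that an integrable Volterra kernel has an integrable resolvent if its characteristic function has no zero in the closed right half-plane. Apply it to $k_a\e^{\gamma s}1_{[0,\tau]}(s)$. We obtain $C_0\ge1$ such that every continuous solution of $v(t)=k_a\int_{(t-\tau)^+}^tv(s)\d s+g(t)$ satisfies
\begin{equation}\label{PW}
\sup_{s\le t}\e^{bs}|v(s)|\le C_0\sup_{s\le t}\e^{bs}|g(s)|,\qquad b\in\{0,\gamma\}.
\end{equation}
Choose $\delta_2>0$ such that $[a-\delta_2,a+\delta_2]\subset(x_-,x_+)$ and $|F'-k_a|\le(2C_0\tau\e^{\gamma\tau})^{-1}$ on this interval. Let $r:=\delta_2/(8C_0)$.

Let $\eta_0\in\A$, $2\vv^{1/8}\le r$, and suppose that $\Omega_\vv$ occurs. As long as $t\le L$ and $|Y-a|\le\delta_2$ on $[0,t]$, \eqref{V} and \eqref{PW} with $b=0$ give
$$\sup_{s\le t}|Y(s)-a|\le2C_0r+\frac12\sup_{s\le t}|Y(s)-a|.$$
By continuity, $|Y-a|\le\delta_2/2$ on $[0,L]$. This proves the first assertion.

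Now run two solutions from $\eta_0,\eta_0'\in\A$ with the same $W$. On $\Omega_\vv$, apply \eqref{PW} with $b=\gamma$ to $v=Y-Y'$. We get
$$\sup_{s\le L}\e^{\gamma s}|v(s)|\le2C_0r\e^{\gamma\tau}+\frac12\sup_{s\le L}\e^{\gamma s}|v(s)|.$$
Hence $\|\eta_{L-\tau}-\eta'_{L-\tau}\|\le C\e^{-\gamma L}$ on $\Omega_\vv$, with $C$ independent of $\vv,\eta_0,\eta_0'$. By Lemma \ref{L3.3} and Pinsker's inequality,
$$\|P_L(\eta_0,\cdot)-P_L(\eta_0',\cdot)\|_{var}\le\P(\Omega_\vv^c)+C'\vv^{-1/2}\e^{-\gamma L}\to0.$$

(2) Take $\delta_1$ so small that also $z-\delta_1>a+r$. Let $\sigma:=\inf\{t:|Y(t)-z|\ge\delta_1\}$, so that $S\ge\sigma$. By Lemma \ref{L4.3}(2), $\sigma\to\infty$ in probability. So there are constants $M_\vv\to\infty$ with $\P(\sigma\ge M_\vv)\to1$.

Since $k'\tau>1$, we can choose $\gamma_1\in(0,\lambda)$ and $c_1>0$ such that $k'\int_0^\tau\e^{-\gamma_1s}\d s\ge1+2c_1$. For $M\ge\tau$, consider the event on which $\Omega_\vv$ occurs, $\sigma\ge M_\vv$, and
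\begin{align*}
&|u(t)|>\e^{\gamma_1t},\quad t\in[M-\tau,M];\\
&|W(t)-W(t-\tau)|\le c_1\e^{\gamma_1t},\quad t\ge M.
\end{align*}
By Lemma \ref{L4.3}, its probability tends to $1$ when first $\vv\to0$ and then $M\to\infty$. It suffices to show that this event is contained in $G_M$ for small $\vv$.

Suppose that $u>0$ on $[M-\tau,M]$. If $t\in(M,\sigma]$ were the first time after $M$ with $u(t)=\e^{\gamma_1t}$, then \eqref{V} would give
$$u(t)\ge k'\int_{t-\tau}^t\e^{\gamma_1s}\d s-c_1\e^{\gamma_1t}\ge(1+c_1)\e^{\gamma_1t},$$
which is impossible. So $u(t)>\e^{\gamma_1t}$ on $[M,\sigma]$. In the negative case, the same argument gives $u(t)<-\e^{\gamma_1t}$ on $[M,\sigma]$. In both cases $\sigma\le\gamma_1^{-1}\log(\delta_1/\sqrt\vv)=o(L)$.

Suppose that there are $\vv_n\to0$ and sample paths in the above event which are not in $G_M$. The shifted paths $X(\sigma+\cdot)-X(\sigma)$ are defined on $[-\sigma,L-\sigma]$, and these intervals exhaust $\R$. Their drifts are bounded and their noise terms tend to $0$ uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to an outward branch in the positive case, or to an inward branch in the negative case. We apply Lemma \ref{L4.2}(2). In the first case, for large $n$, $Y$ reaches $l_+$ within a bounded time after $\sigma$, while staying above $z+\sqrt{\vv_n}$. In the second case, the process enters $\A$ within a bounded time after $\sigma$, before visiting $\B$. So the paths belong to $G_M$ for large $n$, a contradiction.

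(3) Fix $\delta\in(0,r)$. By Gronwall's lemma, solutions of \eqref{E} and \eqref{det} with the same initial segment differ on $[0,t]$ by at most $\e^{2Kt}\sqrt\vv\sup_{s\le t}|W(s)|$. So by Lemma \ref{L4.2}(1), there exists $L_0$ with the following property for small $\vv$. From every initial state, with probability at least $\frac12$, the process visits $\B$ or comes within $\delta$ of some $e_c$, $c\in\{a\}\cup\Sigma$, by time $L_0$. If $c=a$, it is then in $\A$.

Let $\|\eta-e_z\|\le\delta$ with $z\in\Sigma$, and let $D$ be the event that $\A\cup\B$ is visited during $[\tau,L]$. By (2) with $\zeta=0$, we have $\P_{e_z}(D)\ge\frac12$ for small $\vv$. Recall that for probability measures $Q,Q'$,
$$Q(D)\log\frac1{Q'(D)}\le\Ent(Q|Q')+\log2.$$
Apply this to the laws of $(\eta_t)_{t\ge\tau}$ started from $e_z$ and from $\eta$. Lemma \ref{L3.3} then gives $\P_\eta(D)\ge\frac14\e^{-\tau K^2\delta^2/\vv}$. By the strong Markov property,
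$$\inf_{\eta\in\C}\P_\eta(S\le L_0+L)\ge\tfrac18\e^{-\tau K^2\delta^2/\vv}.$$
Hence $\sup_\eta\E_\eta S\le8(L_0+L)\e^{\tau K^2\delta^2/\vv}$. Since $\delta$ is arbitrary, (3) follows.
\end{proof}

\section{Transition rate and Eyring--Kramers formula}

It remains to compute the mean of $T$ for one initial distribution on $\A$.

\begin{thm}\label{T5.1}
There exist probability measures $\mu_\vv$ on $\A$ such that
$$\lim_{\vv\to0}\Gamma_\vv\int_\A\E_\eta T\,\mu_\vv(\d\eta)=1.$$
\end{thm}

We work with the stationary law $\PP:=\mm/Z_\vv$, whose expectation is denoted by $\EE$. By Theorem \ref{T1}(1), whose proof used only Section 3, the stationary process is ergodic. So it visits both $\A$ and $\B$ at arbitrarily large positive and negative times. A \emph{sojourn} is a time interval which begins at the first visit to $\A$ after a visit to $\B$, and ends at the next visit to $\B$. Let $\nu_\pm$ be the mean number per unit time of sojourns ending with $Y=l_\pm$, and let $\nu:=\nu_++\nu_-$.

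An \emph{upcrossing} of a bounded open interval $J$ is a time interval $(s_-,s_+)$ on which $Y\in J$, with $Y(s_-)=\inf J$ and $Y(s_+)=\sup J$. By stationarity and Fubini's theorem, the mean number per unit time of members of a stationary family of upcrossings is
\begin{equation}\label{int}
\EE\Big[\frac{1_{\{0\text{ lies in a member }(s_-,s_+)\text{ of the family}\}}}{s_+-s_-}\Big].
\end{equation}

\begin{lem}\label{L5.2}
Let $J$ be either a fixed bounded open interval, or $(z-\sqrt\vv,z+\sqrt\vv)$ with $z\in\Sigma$. Then
$$\sup_{\vv\le1}\sup_{y\in J}\EE\Big[\frac{1_{\{0\text{ lies in an upcrossing }(s_-,s_+)\text{ of }J\}}}{(s_+-s_-)^2}\,\Big|\,Y(0)=y\Big]<\infty.$$
Consequently, the mean number of upcrossings of $J$ per unit time is at most $C\,\PP(Y(0)\in J)$, with $C$ independent of $\vv\le1$.
\end{lem}

\begin{proof}
Let $2\delta$ be the length of $J$. Given $Y(0)=y$, we have $\eta_0=e_y+\sqrt\vv\beta$. By \eqref{V},
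$$Y(t)-y=\int_0^t\Big\{F(Y(s))-\frac y\tau\Big\}\d s+\sqrt\vv\{W(t)-(R\beta)(t)\},\qquad t\in[0,\tau].$$
In both cases $\sqrt\vv\le C\delta$, and the integrand is bounded by $C\delta$ while $Y\in J$. In the second case this uses $F(z)=z/\tau$. So the probability that $Y$ moves a distance $\delta$ within time $h$, without leaving the closure of $J$, is at most $C\e^{-1/(Ch)}$ after enlarging $C$. The same holds backward in time, by the definition of $\mm$. If $0$ lies in an upcrossing of length at most $h$, one of these two events occurs. This proves the bound, and the consequence follows from \eqref{int}.
\end{proof}

Next, we compute the flux across the barrier for the linearized process. Let $\mm_0$ be the measure of Corollary \ref{C3.2} for this process. It is infinite: $\zeta_0=e_v+\beta$, where $v$ is distributed as $\e^{\kappa v^2/2}\d v$. Let $\alpha^+$ and $\alpha^-$ be the limits \eqref{amp} for $(\zeta_t)_{t\ge0}$ and $(R\zeta_{-t})_{t\ge0}$ respectively. Let $\T_0$ be the event that $0$ lies in an upcrossing $(s_-,s_+)$ of $(-1,1)$ by $u$, that $u>-1$ on $[0,\infty)$, and that $\alpha^-<0$.

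\begin{lem}\label{L5.3}
We have
$$\int\frac{1_{\T_0}}{s_+-s_-}\,\d\mm_0=\frac\lambda{\sqrt{2\pi\kappa}}.$$
\end{lem}

\begin{proof}
(a) We first find the distribution of $(\alpha^+,\alpha^-)$. Integration by parts gives $\ell(\zeta)=\int_0^\tau w\,\d\zeta$, where
$$w(s):=\frac k\lambda\big(1-\e^{-\lambda(\tau-s)}\big),\qquad w(0)=1,\quad w(\tau)=0,\quad w'=\lambda w-k.$$
Integrating the last identity against $1$ and against $w$, we get
$$\int_0^\tau w\,\d s=\frac{\tau\kappa}\lambda,\qquad\int_0^\tau w^2\d s=\frac{k\tau\kappa}{\lambda^2}-\frac1{2\lambda}.$$
By \eqref{amp}, $\alpha^\pm=\kappa v/\lambda+N^\pm$, where $(N^+,N^-)$ is a centred Gaussian vector whose law does not depend on $v$. Since $\beta$ and $R\beta$ are both Brownian bridges,
$$\operatorname{Var}N^\pm=\int_0^\tau w^2\d s-\frac1\tau\Big(\int_0^\tau w\,\d s\Big)^2+\frac1{2\lambda}=\frac\kappa{\lambda^2}.$$
So $\frac12(N^+-N^-)$ and $\frac12(N^++N^-)$ are independent, with variances $b$ and $b':=\kappa/\lambda^2-b$, say. Both are positive, because the forward and backward Brownian motions are independent of each other and of $\beta$.

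It follows that $\frac12(\alpha^+-\alpha^-)$ is Gaussian with variance $b$, and that independently, $\frac12(\alpha^++\alpha^-)$ has at $x$ the density
$$\int_\R\frac{1}{\sqrt{2\pi b'}}\exp\Big[\frac{\kappa v^2}2-\frac{(x-\kappa v/\lambda)^2}{2b'}\Big]\d v=\frac{\e^{x^2/(2b)}}{\sqrt{\kappa b}}.$$
Here we used $\kappa^2/\lambda^2-\kappa b'=\kappa b$. Therefore $(\alpha^+,\alpha^-)$ has, under $\mm_0$, the density
\begin{equation}\label{dens}
\frac1{2b\sqrt{2\pi\kappa}}\exp\Big[\frac{\alpha^+\alpha^-}{2b}\Big].
\end{equation}

(b) Let $\theta_t$ be the time shift. Then $\alpha^\pm\circ\theta_t=\e^{\pm\lambda t}\alpha^\pm$, so the set $D:=\{\alpha^-<0<\alpha^+\}$ is shift invariant. Put
$$\psi_1:=\frac{1_{\T_0}}{s_+-s_-},\qquad\psi_2:=\lambda1_D1_{\{1\le\alpha^+\le\e\}}.$$
By Lemma \ref{L4.3}(1), $\T_0\subset D$ up to a null set, and on $D$ the path $u$ goes from $-\infty$ to $+\infty$. Such a path has exactly one upcrossing of $(-1,1)$ after which it stays above $-1$. Hence $\int_\R\psi_i\circ\theta_t\,\d t=1_D$ a.e.\ for $i=1,2$. By the shift invariance of $\mm_0$ and Fubini's theorem,
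$$\mm_0(\psi_1)=\int_\R\mm_0(\psi_1\cdot\psi_2\circ\theta_t)\,\d t=\int_\R\mm_0(\psi_1\circ\theta_{-t}\cdot\psi_2)\,\d t=\mm_0(\psi_2).$$
By \eqref{dens}, the last term equals $\lambda(2\pi\kappa)^{-1/2}\int_1^\e x^{-1}\d x=\lambda(2\pi\kappa)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
(a) Let $t_i$ be the starting times of the sojourns, and let $p$ be the probability that $0$ lies in a sojourn. We have $0<\nu<\infty$, where the finiteness follows from Lemma \ref{L5.2} and its mirror image. Define a probability measure on $\A$ by
$$\mu_\vv:=\frac1\nu\,\EE\sum_{t_i\in[0,1)}\delta_{\eta_{t_i}}.$$
By stationarity, $p$ is the expected total length of the sojourns starting in $[0,1)$. The successive starting times after $0$ are stopping times for the natural filtration of $(\eta_t)_{t\in\R}$. So the strong Markov property gives
\begin{equation}\label{Kac}
\int_\A\E_\eta T\,\mu_\vv(\d\eta)=\frac p\nu.
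\end{equation}

(b) We claim that
\begin{equation}\label{p}
Z_\vv p=(1+o(1))\sqrt{\frac{2\pi\vv}{V''(a)}}\,\e^{-V(a)/\vv}.
\end{equation}
By \eqref{m} and Laplace's method, both $m(\A)$ and $m(\{\eta:x_-<\eta(\tau)<x_+\})$ have these asymptotics. Since $p\ge\pi(\A)$, it remains to bound the probability that $0$ lies in a sojourn and $Y(0)\notin(x_-,x_+)$.

Suppose that $0$ lies in a sojourn and $Y(0)\ge x_+$. Then an upcrossing of $(a+r,x_+)$ was completed at some time $t\le0$, and $\A\cup\B$ was not visited during $[t,0)$. Arguing as in (a), the probability of this event is at most the mean number of these upcrossings per unit time multiplied by $\sup_\eta\E_\eta S$. By Lemma \ref{L5.2} and Theorem \ref{T4.1}(3), it is at most
$$Z_\vv^{-1}\e^{-(V(a+r)-o(1))/\vv}.$$
This is negligible since $V(a+r)>V(a)$. The left side is treated in the same way, and \eqref{p} follows.

(c) If $x_+\notin\Sigma$, choose an open interval $J\subset(x_+,l_+)$ with $\inf_JV>H$. Every sojourn ending at $l_+$ contains an upcrossing of $J$. So Lemma \ref{L5.2} gives
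\begin{equation}\label{reg}
Z_\vv\nu_+=o\big(\sqrt\vv\,\e^{-H/\vv}\big).
\end{equation}

(d) Let $z=x_+\in\Sigma$ and let $\vv$ be small. Let $\T_\vv$ be the event that
\begin{enumerate}
\item[(i)] $0$ lies in an upcrossing $(s_-,s_+)$ of $(-1,1)$ by $u$;
\item[(ii)] after time $0$, $Y$ reaches $l_+$ before $u$ reaches $-1$;
\item[(iii)] the last visit to $\A\cup\B$ before time $0$ is a visit to $\A$.
\end{enumerate}
These conditions say that $0$ lies in the last upcrossing of $(z-\sqrt\vv,z+\sqrt\vv)$ within a sojourn ending at $l_+$. Each such sojourn has exactly one last upcrossing. So by \eqref{int} and \eqref{m},
\begin{equation}\label{flux}
Z_\vv\nu_+=\sqrt\vv\int_{-1}^1\e^{-V(z+\sqrt\vv v)/\vv}\,\EE^\vv_v\Big[\frac{1_{\T_\vv}}{s_+-s_-}\Big]\d v,
\end{equation}
where $\PP^\vv_v$ and $\EE^\vv_v$ refer to conditioning on $u(0)=v$. Let $\PP^0_v$ and $\EE^0_v$ refer to the same conditioning of $\mm_0$. Under all these laws $\zeta_0=e_v+\beta$, and given $\zeta_0$ the forward and reversed processes are independent.

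Let $\T^M$ be the event that (i) holds with $[s_-,s_+]\subset[-M,M]$, that $u>-1$ on $[0,M]$, and that $u(-M)<-1$. The sets $\A$ and $\B$ are $R$-invariant. Hence, if $G_M$ occurs for both the forward and the reversed process, then $\T_\vv$ occurs if and only if $\T^M$ does. Theorem \ref{T4.1}(2) and Fatou's lemma give
$$\lim_{M\to\infty}\limsup_{\vv\to0}\PP^\vv_v(\T_\vv\triangle\T^M)=0.$$
By Lemma \ref{L4.3}(1), also $\PP^0_v(\T_0\triangle\T^M)\to0$ as $M\to\infty$. The variable $1_{\T^M}/(s_+-s_-)$ depends only on $u|_{[-M,M]}$, whose law converges in total variation by Lemma \ref{L4.3}(2). Lemma \ref{L5.2} provides a uniform second moment bound, which passes to $\PP^0_v$ by Fatou's lemma. Therefore
$$\lim_{\vv\to0}\EE^\vv_v\Big[\frac{1_{\T_\vv}}{s_+-s_-}\Big]=\EE^0_v\Big[\frac{1_{\T_0}}{s_+-s_-}\Big],$$
boundedly in $v\in(-1,1)$. Moreover, $\{H-V(z+\sqrt\vv v)\}/\vv\to\kappa v^2/2$ uniformly on $[-1,1]$. Combining this with \eqref{flux} and Lemma \ref{L5.3}, we arrive at
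\begin{equation}\label{sad}
Z_\vv\nu_+=(1+o(1))\,\lambda_z\sqrt{\frac{\vv}{2\pi|V''(z)|}}\;\e^{-H/\vv}.
\end{equation}

The analogues of \eqref{reg} and \eqref{sad} hold for $\nu_-$. Together with \eqref{p}, they give $\nu/p=(1+o(1))\Gamma_\vv$. The theorem now follows from \eqref{Kac}.
\end{proof}

\end{document}
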